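\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\cS{\mathcal S}
\def\ko{\Bbbk}
\def\one{\mathbf 1}
\def\ot{\otimes}
\def\loc{\mathrm{loc}}
\def\tr{\mathrm{tr}}
\def\Tr{\mathrm{Tr}}
\def\ch{\mathrm{ch}}
\def\ev{\mathrm{ev}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Rep{\mathrm{Rep}}
\def\FP{\mathrm{FPdim}}
\def\Ga{\Gamma_{1;1}}

\begin{document}

\begin{center}
{\Large\bf MODULAR INVARIANT ALGEBRAS\\[2mm] WITHOUT COMMUTATIVITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
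\vskip 2em

\noindent{\sc Abstract}\\[3pt]
For a coalgebra $F$ in a modular finite tensor category, the partial monodromy trace of the coproduct is a morphism $Z_F$ from Lyubashenko's Hopf algebra $K$ to $F$. We determine when $Z_F$ is invariant under the mapping class group of the one-punctured torus. The dual algebra is not assumed to be commutative, Frobenius or simple. The simple solutions are classified by a Lagrangian algebra with trivial twist, a finite group of its automorphisms, and a projective representation of that group whose character is supported at the identity. General solutions are built in a similar way from modular invariant characters in categories of local modules. We also show that the morphism $Z_\omega$ which Fuchs, Schweigert and Stigner attach to an automorphism $\omega$ of a factorizable ribbon Hopf algebra is invariant iff $\omega$ fixes the ribbon element and the Drinfeld element. The R-matrix need not be preserved.

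\section{Introduction}

A modular finite tensor category $\D$, semisimple or not, gives rise to projective representations of mapping class groups \cite{Ly}. For the one-punctured torus, the group $\Ga$ acts on the spaces $\Hom(K,X)$, where $K$ is a canonical Hopf algebra in $\D$. Invariant vectors are the candidates for torus one-point functions in conformal field theory.

Fuchs, Schweigert and Stigner \cite{FSS} associate with every coalgebra $F$ a vector $Z_F\in\Hom(K,F)$, the partial monodromy trace of the coproduct, and call $F$ modular invariant iff $\Ga$ fixes $Z_F$. Their main theorem supplies examples in the category of bimodules over a finite-dimensional factorizable ribbon Hopf algebra $H$. If a Hopf algebra automorphism $\omega$ preserves the R-matrix and the ribbon element, then the $\omega$-twisted coregular bimodule $F_\omega$ is modular invariant.

This was extended to all genera in \cite{FSS2}. By \cite{FS}, consistent systems of bulk correlators correspond to commutative symmetric Frobenius algebras that satisfy a genus-one condition. Further constructions of non-semisimple correlators are given in \cite{Wo,HR}. For semisimple $\D$, a haploid commutative symmetric Frobenius algebra is modular invariant iff it has maximal dimension, that is, iff it is Lagrangian \cite[Thm.\,3.4]{KR}, \cite[Sect.\,3.2]{DKR}. Modular invariant symmetric Frobenius algebras in semisimple categories are also used in \cite{RR}.

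The definition of modular invariance involves neither commutativity nor a Frobenius structure, and here we treat it in its full generality. We state the result for the dual algebra $A=F^\vee$. A simple commutative algebra $L$ is called \emph{Lagrangian} iff every local $L$-module is a direct sum of copies of $L$. If a finite group $G$ acts on an algebra $B$ and $V$ is a projective representation of $G$, always non-zero and finite-dimensional, then $G$ acts diagonally on the matrix algebra $\End(V)\ot B$. For a $B$-module $N$, the object $V^*\ot N$ of row vectors is a module over this matrix algebra, and hence over the subalgebra of invariants.

\begin{main}
Let $\D$ be a modular finite tensor category over an algebraically closed field of characteristic zero, $F$ a non-zero coalgebra in $\D$, and $A=F^\vee$.

\smallskip\noindent{\rm(i)} If $A$ is simple, then $Z_F$ is $\Ga$-invariant iff
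$$A\cong(\End(V)\ot L)^G ,$$
where $L$ is a Lagrangian algebra with trivial twist, $G$ is a finite group of automorphisms of $L$, and $V$ is a projective representation of $G$ in which every $g\ne1$ has trace zero. The triple $(L,G,V)$ is unique up to isomorphism, and every such triple occurs.

\smallskip\noindent{\rm(ii)} In general, let $A_1,\dots,A_s$ be the simple quotient algebras of $A$, and let $M_i$ be the direct sum of those composition factors of the right module $A$ that are $A_i$-modules. Then $Z_F$ is $\Ga$-invariant iff for each $i$ one has
$$A_i\cong(\End(V)\ot B)^G\qquad\text{and}\qquad |G|\,[M_i]=[V^*\ot N]$$
for some simple commutative algebra $B$ with trivial twist, finite group $G$ of automorphisms of $B$, projective representation $V$ of $G$, and modular invariant object $N$ of the category of local $B$-modules. Brackets denote classes in the Grothendieck group of $A_i$-modules.

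\smallskip\noindent{\rm(iii)} For an arbitrary Hopf algebra automorphism $\omega$ of $H$, the morphism $Z_\omega=Z_{F_\omega}$ is $\Ga$-invariant iff $\omega$ fixes the ribbon element and the Drinfeld element.
\end{main}

Modular invariance of an \emph{object} (Definition \ref{def:inv}) is a linear condition on its composition multiplicities. In a ribbon category it says that the character of the object is $\mathrm{SL}(2,\mathbb Z)$-invariant. Part (ii) thus reduces invariance of one-point functions to invariance of partition functions. We do not list the solutions of this linear condition, but we show that it cannot be sharpened (Remark \ref{rem:sharp}). Part (iii) replaces the sufficient condition of \cite{FSS} by a strictly weaker one that is also necessary.

The main point is that modular invariance forces commutativity up to a finite group. We show that a simple algebra with a suitable invariant module generates a symmetric subcategory in the category of local modules over its center. A positivity argument shows that this subcategory is Tannakian, and this is where $G$ comes from.

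Several of our tools have antecedents. Lemma \ref{lem:char} extends Shimizu's linear independence of internal characters \cite{Sh1} to modules, using his method. Section \ref{sec:loc} replaces the comparison of traces in \cite{KO}, which needs separability. The view of a simple algebra as an Azumaya algebra \cite{VZ} over its center is familiar from the semisimple case \cite{FFRS,DNO}. Projective representations with character supported at the identity also govern Drinfeld twists of finite groups \cite{Mo,Da}.

Section \ref{sec:char} introduces characters of modules. In Section \ref{sec:inv} modular invariance is expressed through twists, and in Section \ref{sec:loc} it is transferred to local modules. Section \ref{sec:simple} contains the structure theory, from which parts (i) and (ii) are deduced in Section \ref{sec:class}. Part (iii) is proven in Section \ref{sec:hopf}. The appendix supplies a lemma on coends.

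\section{Characters of modules}\label{sec:char}

\subsection{Categories and algebras}

The field $\ko$ is algebraically closed of characteristic zero. Throughout, $\D$ is a strict finite tensor category over $\ko$ with a non-degenerate braiding $c$ and a twist $\theta$. Thus, with $c^2_{X,Y}:=c_{Y,X}c_{X,Y}$, the only objects $X$ with $c^2_{X,-}=1$ are the multiples of $\one$, and $\theta$ is a natural automorphism of the identity functor with $\theta_{X\ot Y}=c^2_{X,Y}(\theta_X\ot\theta_Y)$. We call $\D$ \emph{modular} iff moreover $\theta_{X^\vee}=(\theta_X)^\vee$. This is not assumed in general, because categories of local modules need not inherit it.

We write $1$ for identity morphisms and denote composition by juxtaposition. The hexagon axioms give
\begin{equation}\label{hex}
c^2_{X\ot Y,U}=(1_X\ot c_{U,Y})\,(c^2_{X,U}\ot1_Y)\,(1_X\ot c_{Y,U}).
\end{equation}
Tensor subcategories are full and closed under direct sums, subquotients, tensor products and duals.

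Algebras $(A,m,\eta)$ are non-zero. An algebra is \emph{simple} iff its only two-sided ideals are $0$ and $A$. Modules $(M,\rho)$ are right modules unless stated otherwise, and form the category $\D_A$. Left actions are denoted by $\lambda$. A module over a commutative algebra $C$ is \emph{local} iff $\rho\,c^2_{M,C}=\rho$. It is then a bimodule with $\lambda=\rho\,c_{C,M}=\rho\,c_{M,C}^{-1}$. By naturality of $\theta$, for any algebra $A$,
\begin{equation}\label{twistlocal}
\theta_A=1\ \text{ and }\ \theta_M=1\quad\Longrightarrow\quad\rho\,c^2_{M,A}=\rho ,
\end{equation}
and likewise for left modules. We use the following known results.

\begin{itemize}
\item[(F1)] Every algebra $A$ has a largest nilpotent ideal. If this ideal is zero, then $A$ is exact and is a finite product of simple algebras \cite[Thm.\,7.1]{CSZ}. Hence each simple $A$-module belongs to exactly one simple quotient of $A$. For simple $A$, the bimodules form a finite tensor category ${}_A\D_A$ with $\FP({}_A\D_A)=\FP(\D)$ \cite[Cor.\,7.16.7]{EGNO}.
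\item[(F2)] For a simple commutative algebra $C$, the category $\D_C$ is a finite tensor category under $\ot_C$. The local modules form a tensor subcategory $\D_C^\loc$, on which $c$ induces a non-degenerate braiding, and $\FP(\D_C^\loc)=\FP(\D)/\FP(C)^2$ \cite[Thm.\,5.5]{SY}, \cite[Thm.\,1.1]{SY2}.
\item[(F3)] Every symmetric finite tensor category has a symmetric tensor functor to super vector spaces \cite{De2}. If the functor takes only even values, then the category is $\Rep(G)$ for a finite group $G$, and the functor is unique up to isomorphism \cite{DM}.
\end{itemize}

If $\theta_C=1$ in (F2), then $\theta$ is also a twist on $\D_C^\loc$. This category then satisfies our standing assumptions.

\subsection{Partial traces}

Let $d_X\colon X^\vee\ot X\to\one$ and $b_X\colon\one\to X\ot X^\vee$ be evaluation and coevaluation. The twist determines a sovereign structure \cite{Ye}, whose second duality is
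\begin{equation}\label{dual}
\tilde b_X=(1\ot\theta_X)\,c_{X,X^\vee}\,b_X,\qquad
\tilde d_X=d_X\,c^{-1}_{X^\vee,X}\,(\theta_X^{-1}\ot1).
\end{equation}
The partial trace of $g\colon M\ot X\to M\ot Y$ is $\tr_M(g):=(d_M\ot1)(1\ot g)(\tilde b_M\ot1)\colon X\to Y$. It is natural in $X$ and $Y$ and satisfies
\begin{equation}\label{cyc}
\begin{gathered}
\tr_M(g\ot1)=\tr_M(g)\ot1,\qquad \tr_{M\ot M'}=\tr_{M'}\,\tr_M,\\
\tr_M\big((h\ot1)\,g'\big)=\tr_{M'}\big(g'\,(h\ot1)\big)
\end{gathered}
\end{equation}
for $h\colon M'\to M$ and $g'\colon M\ot X\to M'\ot Y$. Put $\tau_X:=\tr_X(c_{X,X})$. For $h\colon X\ot Y\to U$ we have $c_{U,X}(h\ot1_X)=(1_X\ot h)(c_{X,X}\ot1)(1\ot c_{Y,X})$, and hence
\begin{equation}\label{curl}
\tr_X\big(c_{U,X}\,(h\ot1_X)\big)=h\,(\tau_X\ot1_Y)\,c_{Y,X}.
\end{equation}
With \eqref{dual} one has $\tau=\theta$. We keep the separate symbol because another sovereign structure occurs in Section \ref{sec:hopf}.

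\subsection{Characters and loops}

Let $K=\int^X X^\vee\ot X$, with dinatural family $\iota_X$. Define $\kappa_U\colon K\ot U\to U$ and the Hopf pairing $\omega_K\colon K\ot K\to\one$ by
$$
\kappa_U\,(\iota_X\ot1)=(d_X\ot1)(1\ot c^2_{X,U}),\qquad
\omega_K\,(1\ot\iota_U)=d_U\,(\kappa_{U^\vee}\ot1).
$$
Non-degeneracy of the braiding is equivalent to that of $\omega_K$ \cite[Thm.\,1.1]{Sh2}. Natural families $X\ot U\to U$ correspond to morphisms $X\ot K\to\one$, so the map
\begin{equation}\label{nondeg}
\Hom(X,K)\longrightarrow\mathrm{Nat}(X\ot-,\,-),\qquad h\longmapsto\kappa\,(h\ot1)
\end{equation}
is bijective. For $g\colon M\ot X\to M$ put $\langle g\rangle:=\iota_M(1\ot g)(\tilde b_M\ot1)\in\Hom(X,K)$. Then $\kappa_U(\langle g\rangle\ot1)=\tr_M(c^2_{M,U}(g\ot1_U))$.

\begin{defi}
The \emph{character} of an $A$-module $M$ is $\ch_M:=\langle\rho\rangle\in\Hom(A,K)$. Its \emph{loop} is the corresponding natural family
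$$f^M_U:=\tr_M\big(c^2_{M,U}\,(\rho\ot1_U)\big)\colon\quad A\ot U\to U .$$
For an object $X$, regarded as a module over $\one$, we write $z^X_U:=\tr_X(c^2_{X,U})$ for the loop.
\end{defi}

If $A$ acts on the second factor of $X\ot M$, then \eqref{hex} and \eqref{cyc} give
\begin{equation}\label{prod}
f_U^{X\ot M}=f^M_U\,(1_A\ot z^X_U).
\end{equation}

\begin{lem}\label{lem:char}
{\rm(i)} The character $\ch_M$ is additive on short exact sequences.\\
{\rm(ii)} Let $(M_i,\rho_i)$ be pairwise non-isomorphic simple $A$-modules, and let $g_i$ be an endomorphism of $M_i$ in $\D$. If $\sum_i\langle\rho_i(g_i\ot1)\rangle=0$, then all $g_i$ vanish. In particular, the characters of simple modules are linearly independent, and $f^M\neq0$ for $M\ne0$.
\end{lem}

\begin{proof}
(i) Let $M'\subset M$ be a submodule with quotient $M''$. The image of $(1\ot\rho)(\tilde b_M\ot1)$ lies in the kernel of $M^\vee\ot M\to M'^\vee\ot M''$, which is $W=M^\vee\ot M'+M''^\vee\ot M$. There are projections $p'\colon W\to M'^\vee\ot M'$ and $p''\colon W\to M''^\vee\ot M''$. Dinaturality shows that $\iota_M=\iota_{M'}p'+\iota_{M''}p''$ on each of the two summands of $W$. Hence $\ch_M=\ch_{M'}+\ch_{M''}$.

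(ii) Let $\cS$ consist of the direct sums of the $M_i$. In the notation of Lemma \ref{lem:coend}, $K_\cS=\bigoplus_iM_i^\vee\ot M_i$. Apply part (ii) of that lemma to $h=\sum_i(1\ot g_i)\tilde b_{M_i}$.
\end{proof}

\section{Modular invariance in terms of twists}\label{sec:inv}

\subsection{The action of the mapping class group}

\begin{defi}\label{def:inv}
An $A$-module $M$ is \emph{modular invariant} iff
\begin{itemize}
\item[(I1)] $\theta_S=1$ for every composition factor $S$ of $M$ in $\D_A$, and
\item[(I2)] $\theta_U\,f^M_U=f^M_U$ for every $U\in\D$.
\end{itemize}
An algebra is modular invariant iff its regular module is. An object is modular invariant iff it is so as a module over $\one$.
\end{defi}

By Lemma \ref{lem:char}(i) this property depends only on the class $[M]$, up to positive multiples.

To compare with \cite{FSS}, let $\D$ be modular. The group $\Ga=\langle S,T\mid(ST)^3=S^2\rangle$ acts on $\Hom(K,F)$ through precomposition with the automorphisms $T_K$ and $S_K$ of $K$ given by
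$$T_K\,\iota_X=\iota_X\,(\theta_{X^\vee}\ot1),\qquad S_K=(\omega_K\ot1)(1\ot\Delta_K\Lambda_K).$$
Here $\Delta_K\iota_X=(\iota_X\ot\iota_X)(1\ot b_X\ot1)$, and $\Lambda_K$ is a non-zero integral. The relation $(S_KT_K)^3=S_K^2$ holds up to a non-zero scalar \cite{Ly}, and we normalize $\Lambda_K$ so that it holds exactly. For bimodules over a Hopf algebra this is the normalization of \cite[Sect.\,5.2]{FSS}.

Let $F$ be a coalgebra and $\delta\colon Y\to F\ot Y$ a left comodule. The partial monodromy trace \cite[Sect.\,5.3]{FSS} of $\delta$ is the morphism $Z\colon K\to F$ with
$$Z\,\iota_U=(d_U\ot1_F\ot\tilde d_Y)\,(1\ot1\ot\delta\ot1)\,(1\ot c^2_{U,Y}\ot1)\,(1\ot1\ot b_Y).$$
For $Y=F$ this is $Z_F$. The transpose of $\delta$ makes $M=Y^\vee$ a module over $A=F^\vee$.

\begin{prop}\label{prop:equiv}
The morphism $Z$ is $\Ga$-invariant iff the module $M$ is modular invariant.
\end{prop}

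\begin{proof}
Left and right transposes agree, and transposition takes right partial traces to left ones and monodromies to monodromies. Bending the outgoing $F$-line to the left, respectively to the right, therefore gives
\begin{equation}\label{Zch}
d_F\,(1_A\ot Z)=\omega_K\,(\ch_M\ot1_K),\qquad
Z=(\omega_K\ot1_F)(1_K\ot\ch_M\ot1_F)(1_K\ot\tilde b_F).
\end{equation}
Define $T^\dagger$ by $\omega_K(T^\dagger\ot1)=\omega_K(1\ot T_K)$. Since $(1\ot T_K)\Delta_K=(T_K\ot1)\Delta_K$, we have $T_KS_K=S_KT^\dagger$. The relation $(S_KT_K)^3=S_K^2$ then reads $T^\dagger T_KS_KT_K=1$. Thus $T_K$ and $T^\dagger$ generate the same group as $T_K$ and $S_K$.

By the first formula in \eqref{Zch}, $ZT_K=Z$ iff $f^M_U(1\ot\theta_U)=f^M_U$ for all $U$. By naturality of $f^M$ this is (I2). By the second formula, $ZT^\dagger=Z$ iff $T_K\,\ch_M=\ch_M$. Now
$$T_K\,\ch_M-\ch_M=\sum_S\,[M:S]\ \big\langle\rho_S\,((\theta_S-1)\ot1)\big\rangle ,$$
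where $S$ runs over the simple modules. By Lemma \ref{lem:char}(ii) this vanishes iff (I1) holds.
\end{proof}

For $F=\one$ this shows that an object $N$ of a modular category is modular invariant iff its character $\omega_K(\ch_N\ot1)\in\Hom(K,\one)$ is invariant.

\subsection{The support of a loop}

For $U\in\D$ let $\alpha(U)$ be the $A$-bimodule $A\ot U$ with left action $m\ot1$ and right action $r=(m\ot1)(1\ot c_{A,U}^{-1})$. Fix an $A$-module $M$ and write $f=f^M$. Let $J(U)$ be the largest left submodule of $A\ot U$ on which $f_U$ vanishes, and put
$$I(U):=(A\ot U)/J(U).$$
The induced morphism $\bar f_U\colon I(U)\to U$ vanishes on no non-zero left submodule.

\begin{lem}\label{lem:supp}
{\rm(i)} $I(U)$ is a quotient bimodule of $\alpha(U)$.\\
{\rm(ii)} If $\theta_M=1$ and {\rm(I2)} holds, then $\theta_{I(U)}=1$.\\
{\rm(iii)} If $A$ is commutative, the left action on $I=I(U)$ satisfies $\lambda\,(\tau_A\ot1)\,c^2_{A,I}=\lambda$.
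\end{lem}

\begin{proof}
(i) Put $g=c^2_{M,U}(\rho\ot1_U)$. Associativity of the action, naturality of $c^2$ and \eqref{hex} give
$$f_U\,r=\tr_M\big((\rho\ot1_U)(1_M\ot c_{U,A})(g\ot1_A)\big).$$
Move the last $\rho$ around the trace by \eqref{cyc}, and then use \eqref{curl}:
\begin{equation}\label{slide}
f_U\,r=\tr_A\Big(c_{U,A}\,\big(f_U(m\ot1_U)\ot1_A\big)\Big)
=f_U\,(m\ot1_U)\,(\tau_A\ot1)\,c_{A\ot U,A}.
\end{equation}
The right hand side vanishes on $J(U)\ot A$. So $r(J(U)\ot A)$ is a left submodule on which $f_U$ vanishes, and it is contained in $J(U)$.

(ii) Since $\theta_M=1$, we have $\theta_Xf_X=\tr_M(\theta_{M\ot X}(\rho\ot1_X))$ for every $X$. Put $W=A\ot U$. By naturality of $\theta$ and \eqref{cyc},
\begin{align*}
\theta_Uf_U\,(m\ot1_U)&=\tr_M\big((\rho\ot1_U)\,\theta_{M\ot W}\,(\rho\ot1_W)\big)\\
&=\tr_{M\ot A}\big(\theta_{M\ot W}\,(\rho\ot1_W)(\rho\ot1_{A\ot W})\big)
=\tr_A\big(\theta_Wf_W\,(m\ot1_W)\big).
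\end{align*}
By (I2) at $W$ we have $f_W(1\ot\theta_W)=f_W$. Hence the right hand side is unchanged by precomposition with $1_A\ot\theta_W$, and so
$$f_U\,(m\ot1_U)\,\big(1_A\ot(\theta_W-1)\big)=0 .$$
This says that the left submodule generated by the image of $\theta_W-1$ lies in $J(U)$.

(iii) By commutativity, $r=(m\ot1)\,c^{-1}_{A,A\ot U}$, and the two morphisms $\lambda\,c_{A,I}^{-1}$ and $\lambda(\tau_A\ot1)c_{I,A}$ from $I\ot A$ to $I$ are left $A$-linear. By \eqref{slide}, $\bar f_U$ vanishes on the image of their difference. This image is a left submodule and hence zero.
\end{proof}

Of the trace, the proof uses only naturality and \eqref{cyc}. The lemma therefore also holds for loops formed with any other sovereign structure on $\D$.

\section{Passage to local modules}\label{sec:loc}

In this section $C$ is a simple commutative algebra with $\theta_C=1$, and $\D'=\D_C^\loc$. We do not assume that $C$ is separable or Frobenius. Primes mark constructions carried out in $\D'$, and $p\colon X\ot Y\to X\ot_CY$ is the projection.

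For $M\in\D'$ let $M^\circ$ be its dual in $\D'$. Composing the two evaluations with $p$ gives $\epsilon\colon M^\circ\ot M\to C$ and $\tilde\epsilon\colon M\ot M^\circ\to C$. By \eqref{dual},
\begin{equation}\label{eps}
\epsilon=\tilde\epsilon\,(\theta_M\ot1)\,c_{M^\circ,M}.
\end{equation}
For $M,N\in\D'$ define $\ev\colon M\ot(M^\circ\ot_CN)\to N$ by $\ev\,(1\ot p)=\lambda\,(\tilde\epsilon\ot1_N)$, and put
$$e_{M,N}:=(1\ot\ev)(\tilde b_M\ot1)\colon\quad M^\circ\ot_CN\to M^\vee\ot N .$$
This is natural in $M$ and $N$. Hence there is a morphism $j\colon K'\to K$ in $\D$ with $j\,\iota'_M=\iota_M\,e_{M,M}=\langle\ev\rangle$.

\begin{lem}\label{lem:j}
{\rm(i)} For a module $M$ over an algebra $A$ in $\D'$ one has $j\,\ch'_M=\ch_M$.\\
{\rm(ii)} If $h\colon X\to K'$ is a morphism in $\D'$ with $jh=0$, then $h=0$.
\end{lem}

\begin{proof}
The morphism $\ev$ is the composite of $p$ with the counit of the adjunction between $M\ot_C-$ and $M^\circ\ot_C-$ on $\D'$.

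(i) Let $a\colon A\to M^\circ\ot_CM$ be adjoint to the action. Then $\ch'_M=\iota'_Ma$ and $\rho=\ev(1\ot a)$, so $j\,\ch_M'=\langle\ev\rangle\,a=\langle\rho\rangle$.

(ii) The morphism $e_{M,N}$ is right $C$-linear, so its kernel $X_0$ is a subobject in $\D'$. The counit vanishes on $M\ot_CX_0$, whence $X_0=0$. By Lemma \ref{lem:coend}(i), with $\cS=\D'\subset\D_C$, we get a monomorphism $e\colon K'\to K_\cS$. By $C$-linearity, the morphism $\mu$ of that lemma satisfies $\mu\,(eh\ot1_C)=jh\,\rho_X=0$. Lemma \ref{lem:coend}(ii) gives $eh=0$, and so $h=0$.
\end{proof}

For the rest of this section $I(U)$ and $\bar f_U$ refer to the regular $C$-module. As $\tau_C=\theta_C=1$, Lemma \ref{lem:supp}(iii) shows that $I(U)$ is local. Let $q\colon U\to I(U)$ be induced by the unit of $C$, so that $\bar f_U\,\lambda\,(1\ot q)=f^C_U$.

\begin{lem}\label{lem:kappa}
For every $U\in\D$ one has $\ \kappa_U\,(j\ot1_U)=\bar f_U\,\kappa'_{I(U)}\,p\,(1_{K'}\ot q)$.
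\end{lem}

\begin{proof}
Precompose both sides with the jointly epimorphic family $(\iota'_M\,p)\ot1_U$, where $M\in\D'$. Since the braiding of $\D'$ is induced by $c$, the right hand side becomes $f^C_U(\epsilon\ot1)(1\ot c^2_{M,U})$. The left hand side becomes
\begin{align*}
\tr_M\big(c^2_{M,U}\,(\lambda\ot1_U)(\tilde\epsilon\ot1_{M\ot U})\big)
&=\tr_M\big((\lambda\ot1_U)\,c^2_{C\ot M,U}\,(\tilde\epsilon\ot1_{M\ot U})\big)\\
&=\tr_M\tr_C\big(c^2_{C\ot M,U}\,(m\ot1_{M\ot U})(1_C\ot\tilde\epsilon\ot1_{M\ot U})\big)\\
&=\tr_M\Big(c_{U,M}\,\big(f^C_U(\tilde\epsilon\ot1_U)\ot1_M\big)\Big)\,(1_{M^\circ}\ot c_{M,U})\\
&=f^C_U\,(\tilde\epsilon\ot1_U)\,(\theta_M\ot1)\,c_{M^\circ\ot U,M}\,(1_{M^\circ}\ot c_{M,U}).
\end{align*}
The first step is naturality. The second uses \eqref{cyc} and the left $C$-linearity of $\tilde\epsilon$. The third uses \eqref{hex}, and the fourth is \eqref{curl}. By \eqref{eps}, the result equals $f^C_U(\epsilon\ot1)(1\ot c^2_{M,U})$.
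\end{proof}

\begin{prop}\label{prop:transfer}
A module $M$ over an algebra $A$ in $\D'$ is modular invariant in $\D'$ iff it is modular invariant in $\D$. In particular, a local $C$-module is modular invariant as a module in $\D$ iff it is a modular invariant object of $\D'$.
\end{prop}

\begin{proof}
Condition (I1) is the same in both categories. By \eqref{nondeg} for $\D'$, there is a morphism $h\colon A\to K'$ in $\D'$ with $(\theta-1)f'^M=\kappa'(h\ot_C1)$. Condition (I2) holds in $\D'$ iff $h=0$. Lemmas \ref{lem:j}(i) and \ref{lem:kappa} and naturality of $\theta$ give
$$(\theta_U-1)\,f^M_U=\bar f_U\,(\theta_{I(U)}-1)\,f'^M_{I(U)}\,p\,(1\ot q)=\kappa_U\,(jh\ot1).$$
So (I2) holds in $\D$ iff $jh=0$. By Lemma \ref{lem:j}(ii) this is equivalent to $h=0$.
\end{proof}

\section{Simple algebras with an invariant module}\label{sec:simple}

\subsection{Reduction to trivial center}

By the \emph{center} of an algebra $A$ we mean the largest subobject $C\subset A$ such that $m\,c_{A,A}$ and $m$ agree on $A\ot C$. It is a commutative subalgebra \cite{VZ,FFRS}.

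\begin{lem}\label{lem:center}
Let $A$ be a simple algebra whose regular module satisfies {\rm(I1)}, and let $M\ne0$ be an $A$-module with $\theta_M=1$. Then the center $C$ of $A$ is simple and $\theta_C=1$. Moreover, $A$ is a simple algebra in $\D_C^\loc$ whose center there is the monoidal unit, and $M$ is an $A$-module in $\D_C^\loc$.
\end{lem}

\begin{proof}
If $J\subset C$ is a nilpotent ideal, then so is $AJ=JA\subset A$, and hence $J=0$. By (F1), $C$ is a product of simple algebras. The unit of each factor is a central idempotent of $A$, so there is only one factor.

Let $S$ be a simple quotient module of $A$. The composite $C\to A\to S$ is $C$-linear and non-zero, and thus a monomorphism. Hence $\theta_S=1$ implies $\theta_C=1$. By \eqref{twistlocal}, $M$ is a local $C$-module.

Form $\ot_C$ on $\D_C$ using the left actions $\rho\,c^{-1}_{X,C}$. On $A$ this is left multiplication, by the definition of $C$. So $A$ is an algebra in $\D_C$, and $M$ is a module over it. The action is a non-zero algebra morphism from $A$ to the internal endomorphism algebra of $M$ in $\D_C$. The latter is a tensor product of $M$ and a dual of $M$, and is therefore local. Since $A$ is simple, the morphism is a monomorphism, and $A$ is local. Ideals and central subobjects of $A$ in $\D_C^\loc$ are also ideals and central subobjects in $\D$, which gives the remaining claims.
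\end{proof}

\begin{lem}\label{lem:azu}
Let $A$ be a simple algebra with center $\one$.

\smallskip\noindent{\rm(i)} The functor $\alpha\colon\D\to{}_A\D_A$ is an equivalence.

\smallskip\noindent{\rm(ii)} If $m\,c^2_{A,A}=m$ and $N$ is an $A$-module with $\rho\,c^2_{N,A}=\rho$, then $c^2_{N,A}=1$.

\smallskip\noindent{\rm(iii)} Suppose that the tensor subcategory generated by $A$ is, as a braided category, $\Rep(G)$ for a finite group $G$. Then $A=\End(V)$ in $\Rep(G)$ for a projective representation $V$. Let $B\in\Rep(G)$ be the algebra of functions on $G$, with $G$ acting by automorphisms through right translation. Then there is an algebra isomorphism $A\ot B\cong\End(V)\ot B$ which is the identity on $B$ and maps $A$ onto $(\End(V)\ot B)^G$. On the right, $\End(V)$ is a plain multiplicity space.
\end{lem}

\begin{proof}
(i) The functor $\alpha$ is exact, faithful and monoidal. The left module morphisms $\alpha(U)\to A$ are the morphisms $m(1\ot h)$ with $h\colon U\to A$. Such a morphism is right linear iff $m(1\ot h)=m\,c_{A,A}(1\ot h)$, that is, iff $h$ factors through the center. Hence $\Hom_{A|A}(\alpha(U),A)\cong\Hom(U,\one)$, and by rigidity $\alpha$ is fully faithful. The two categories have the same Frobenius--Perron dimension by (F1), so $\alpha$ is an equivalence \cite[Prop.\,6.3.3]{EGNO}.

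(ii) On $N\ot A\ot A$ put $\rho_2=\rho(\rho\ot1)=\rho(1\ot m)$ and $\sigma=1\ot c_{A,A}$. The two hypotheses give $\rho_2\,\sigma^2=\rho_2$ and $\rho_2\,c^2_{N\ot A,A}=\rho_2$. By \eqref{hex}, the endomorphism $h=c^2_{N,A}-1$ therefore satisfies $\rho_2\,\sigma\,(h\ot1_A)=0$.

For a bimodule $Y$ consider the morphism
$$a_Y\colon\ N\ot A\ot Y\xrightarrow{\,1\ot c_{A,Y}\,}N\ot Y\ot A\xrightarrow{\,1\ot\rho_Y\,}N\ot Y\longrightarrow N\ot_AY ,$$
which is natural in $Y$. For $Y=\alpha(U)$ we have $N\ot_AY=N\ot U$ and $a_Y=\rho_2\sigma\ot1_U$. By (i) it follows that $a_Y(h\ot1_Y)=0$ for all $Y$. For the free bimodule $Y=A\ot A$ we have $N\ot_AY=N\ot A$ and $a_Y(1\ot1\ot\eta\ot\eta)=1$. Hence $h=0$.

(iii) View $A$ as an ordinary algebra with $G$-action. Its radical and its center are $G$-stable, so they are $0$ and $\ko$. Thus $A=\End(V)$, and $G$ acts through $\mathrm{PGL}(V)$. The object $B$ carries the left translation action, and $A\ot B$ consists of the functions $\varphi\colon G\to\End(V)$. The required isomorphism sends $\varphi$ to the function $x\mapsto x^{-1}\cdot\varphi(x)$.
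\end{proof}

\subsection{The finite group}

\begin{prop}\label{prop:main}
Let $A$ be a simple algebra, and let $M$ be a semisimple modular invariant $A$-module that contains every composition factor of $A$. Then there are a simple commutative algebra $B$ with $\theta_B=1$, a finite group $G$ of automorphisms of $B$, a projective representation $V$ of $G$ and a modular invariant object $N$ of $\D_B^\loc$ such that
\begin{equation}\label{data}
A\cong(\End(V)\ot B)^G\qquad\text{and}\qquad|G|\,[M]=[V^*\ot N].
\end{equation}
If $[M]=[A]$, then $N$ is a non-zero multiple of $B$, and every $g\ne1$ has trace zero on $V$.
\end{prop}

\begin{proof}
We have $\theta_M=1$, so Lemma \ref{lem:center} applies. By Proposition \ref{prop:transfer}, $M$ is modular invariant in $\D'=\D_C^\loc$, with $C$ the center of $A$. Steps (i)--(iv) take place in $\D'$, where Lemma \ref{lem:azu} is available, and we omit the primes.

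\smallskip\noindent(i) \emph{$A$ generates a symmetric subcategory.} By Lemmas \ref{lem:supp}(i) and \ref{lem:azu}(i), the support of $f^M_U$ is $I(U)=A\ot\bar U$ for a quotient $\bar U$ of $U$. By Lemma \ref{lem:supp}(ii) its twist is trivial. The same then holds for its subobject $\one\ot\bar U$, and hence
\begin{equation}\label{mono}
c^2_{A,\bar U}=\theta_A^{-1}\ot1 .
\end{equation}
By \eqref{hex} it follows that $c^2_{A\ot A,\bar U}=\theta_A^{-1}\ot\theta_A^{-1}\ot1$. Since $f^M\ne0$, some $\bar U$ is non-zero. Naturality of $c^2$ with respect to $m$ therefore gives $\theta_A\,m=m(\theta_A\ot\theta_A)$. On the other hand, $\theta_A\,m=m\,c^2_{A,A}(\theta_A\ot\theta_A)$. So $m\,c^2_{A,A}=m$, and Lemma \ref{lem:azu}(ii) with $N=A$ gives $c^2_{A,A}=1$. Thus the tensor subcategory $\E$ generated by $A$ is symmetric, and $\theta$ is monoidal on $\E$.

\smallskip\noindent(ii) \emph{$\E$ is Tannakian.} The families $c_{X,\bar U}(\theta_X\ot1)$ and $c^{-1}_{\bar U,X}$ are natural in $X\in\E$ and satisfy the hexagon identity in $X$. The objects on which two such half-braidings agree form a tensor subcategory. By \eqref{mono} it contains $A$, so that $c^2_{X,\bar U}=\theta_X^{-1}\ot1$ for all $X\in\E$. Consequently $z^X_{\bar U}$ is multiplication by
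$$s(X):=\tr_X(\theta_X^{-1})=d_X\,c_{X,X^\vee}\,b_X ,$$
which is the dimension of $X$ in the symmetric category $\E$. Since $f^M_U$ factors through $A\ot\bar U$, formula \eqref{prod} gives $f^{X\ot M}=s(X)f^M$. By \eqref{nondeg} and Lemma \ref{lem:char}, $s(X)$ is rational and
\begin{equation}\label{absorb}
[X\ot M]=s(X)\,[M]\qquad\text{for all }X\in\E .
\end{equation}
Taking Frobenius--Perron dimensions of the underlying objects gives $s(X)=\FP(X)$. If the functor in (F3) sends $X$ to $\ko^{a|b}$, this reads $a-b=a+b$. Hence the functor takes only even values, and $\E\simeq\Rep(G)$. Let $V$ and $B$ be as in Lemma \ref{lem:azu}(iii).

\smallskip\noindent(iii) \emph{The twists are trivial.} By (I1), $\theta_A-1$ is nilpotent. As an object of $\E$, the algebra $A$ is semisimple, and $\theta$ is a scalar on each simple summand. So $\theta_A=1$, and $\theta=1$ on all of $\E$. By \eqref{twistlocal} and Lemma \ref{lem:azu}(ii), $c^2_{M,A}=1$. Hence $c^2_{M,X}=1$ for all $X\in\E$. In particular, $\theta_B=1$ and $\theta_{M\ot B}=1$.

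\smallskip\noindent(iv) \emph{The module $N$.} The object $M\ot B$ is a module over $A\ot B\cong\End(V)\ot B$. It is therefore of the form $V^*\ot N$ for a $B$-module $N$, and $\theta_N=1$ by (iii). As an $A$-module, $M\ot B$ is isomorphic to $B\ot M$ through the braiding. So \eqref{absorb} gives $[V^*\ot N]=|G|\,[M]$.

As a $B$-module, $M\ot B$ has the loop $f^B_U(1\ot z^M_U)$, by \eqref{prod}. Here $z^M_U=f^M_U(\eta\ot1)$, so that $\theta_Uz^M_U=z^M_U$. By naturality of $f^B$, the $B$-module $M\ot B\cong N^{\oplus\dim V}$ satisfies (I2). Thus $N$ is a modular invariant $B$-module in $\D'$.

\smallskip\noindent(v) \emph{Return to $\D$.} Every ideal of $B$ in $\D$ is a $C$-submodule and thus lies in $\E$. So $B$ is a simple commutative algebra in $\D$, and $N$ is local by \eqref{twistlocal}. Proposition \ref{prop:transfer}, applied first to $C$ and then to $B$, shows that $N$ is a modular invariant object of $\D_B^\loc$. This proves \eqref{data}.

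Finally, let $[M]=[A]$. Then $M$ lies in $\E$, and hence so does $N$. Every $B$-module in $\Rep(G)$ is a multiple of $B$. Also, $[B\ot A]=|G|\,[A]$ shows that the character of the $G$-module $\End(V)$ vanishes at every $g\ne1$. Its value is $\Tr(\tilde g)\Tr(\tilde g^{-1})$ for a lift $\tilde g\in\mathrm{GL}(V)$ of finite order. The two factors are Galois conjugate, so $\Tr(\tilde g)=0$.
\end{proof}

\section{The classification}\label{sec:class}

In view of Proposition \ref{prop:equiv}, the two theorems of this section establish parts (ii) and (i) of the theorem in the introduction.

\subsection{Arbitrary algebras}

\begin{thm}\label{thm:general}
Let $A$ be an algebra with simple quotients $A_1,\dots,A_s$, and write $[A]=\sum_i[M_i]$ with $M_i$ a semisimple $A_i$-module. Then $A$ is modular invariant iff for each pair $(A_i,M_i)$ there are data $(B,G,V,N)$ as in Proposition \ref{prop:main} satisfying \eqref{data}.
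\end{thm}

\begin{proof}
With $\pi_i\colon A\to A_i$ the projections, we have $f^A=\sum_if^{M_i}(\pi_i\ot1)$. By (F1), $A\to\bigoplus_iA_i$ is an epimorphism. So $A$ is modular invariant iff each $M_i$ is a modular invariant $A_i$-module. Since $M_i$ contains every composition factor of $A_i$, necessity follows from Proposition \ref{prop:main}.

Conversely, assume \eqref{data} for $(A_i,M_i)$. By Proposition \ref{prop:transfer}, $N$ is a modular invariant $B$-module in $\D$. The loop of the $A_i$-module $V^*\ot N$ is the restriction of $f^N(\Tr\ot1_B\ot1)$, so it satisfies (I2). Further, $V^*\ot N$ is filtered by modules $V^*\ot S$ with $\theta_S=1$, which gives (I1). Hence $M_i$ is modular invariant.
\end{proof}

\begin{rem}\label{rem:sharp}
(i) If $A$ is commutative, then each $A_i$ is its own center, and the proof yields $G=1$ and $V=\ko$. Thus a commutative algebra is modular invariant iff, for every $i$, one has $\theta_{A_i}=1$ and $M_i$ is a modular invariant object of $\D_{A_i}^\loc$.

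(ii) Let $B$ be simple and commutative with $\theta_B=1$, and let $N=B\oplus N'$ be any modular invariant object of $\D_B^\loc$. The square-zero extension of $B$ by $N'$ is then a modular invariant algebra. So the condition on $N$ in Theorem \ref{thm:general} cannot be strengthened. For $B=\one$ this shows that every modular invariant class which contains the monoidal unit is the class of a modular invariant algebra.
\end{rem}

\subsection{Simple algebras}

Call $(L,G,V)$ an \emph{admissible triple} iff $L$ is a Lagrangian algebra with $\theta_L=1$, $G$ is a finite group of automorphisms of $L$, and $V$ is a projective representation $G\to\mathrm{PGL}(V)$ in which every $g\ne1$ has trace zero.

\begin{thm}\label{thm:simple}
The assignment $(L,G,V)\mapsto A=(\End(V)\ot L)^G$ is a bijection from isomorphism classes of admissible triples to isomorphism classes of simple modular invariant algebras. Moreover,
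\begin{equation}\label{chA}
\ch_A=\frac{\dim V}{|G|}\ \ch_L\,(\Tr\ot1_L)\big|_A .
\end{equation}
\end{thm}

\begin{proof}
(i) \emph{Surjectivity.} Let $A$ be simple and modular invariant, and apply Proposition \ref{prop:main} with $[M]=[A]$. Then the monoidal unit of $\D_B^\loc$ is a modular invariant object. Its loop is the identity, so (I2) says that $\theta=1$ on $\D_B^\loc$. This category is thus both symmetric and non-degenerate. Hence $B$ is Lagrangian, and $(B,G,V)$ is admissible.

\smallskip\noindent(ii) \emph{Simplicity.} Given an admissible triple, put $\tilde A=\End(V)\ot L$. This is a simple algebra with $\Hom(\one,\tilde A)=\End(V)$. The crossed product $R=\tilde A\rtimes G$ is the direct sum of the simple $\tilde A$-bimodules $\tilde Ag$. These are pairwise non-isomorphic, because conjugation by an invertible element of $\End(V)$ fixes $L$, while $G$ acts faithfully on $L$. So a non-zero ideal of $R$ contains some $\tilde Ag$ and equals $R$. With $e=|G|^{-1}\sum_gg$ we have $A\cong eRe$, and every ideal $J$ of $eRe$ equals $e(RJR)e$. Hence $A$ is simple.

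\smallskip\noindent(iii) \emph{Invariance.} Let $\ko^G$ be the regular representation. The projective representations $\ko^G\ot V$ and $V^{\oplus|G|}$ have the same cocycle and the same character, so they are isomorphic. Therefore $\ko^G\ot\tilde A\cong\tilde A^{\oplus|G|}$ as $G$-equivariant right $\tilde A$-modules. Taking invariants gives an isomorphism of $A$-modules
$$A^{\oplus|G|}\cong\tilde A\cong V^*\ot L^{\oplus\dim V}.$$
This implies \eqref{chA}. Every object of $\D_L^\loc$ is modular invariant, since the twist of this category is trivial. So $A$ is modular invariant by Theorem \ref{thm:general}.

\smallskip\noindent(iv) \emph{Injectivity.} The argument in (ii) also shows that $L\rtimes G$ and $C=L^G$ are simple. In particular, $e$ generates $L\rtimes G$ as an ideal. By Morita theory, taking invariants is an equivalence from $G$-equivariant $L$-modules to $\D_C$, inverse to the monoidal functor $-\ot_CL$. The equivariant modules $W\ot L$, for $W\in\Rep(G)$, form a tensor subcategory equivalent to $\Rep(G)$.

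The $C$-modules $(W\ot L)^G$ are local by \eqref{twistlocal}. The monoidal structure of the functor $W\mapsto(W\ot L)^G$ is the commutative product of $L$, so this functor is braided. It thus identifies $\Rep(G)$ with a symmetric tensor subcategory of $\D_C^\loc$, and it takes $\End(V)$ to $A$ and $\ko^G$ to $L$. It follows that $C$ is the center of $A$. As $\End(V)$ is a multiple of the regular representation, $A$ generates the subcategory. Hence $(L,G,V)$ is recovered from $A$ by Lemma \ref{lem:azu}(iii), uniquely up to isomorphism by (F3).
\end{proof}

By step (iv), $A$ is commutative only for $\dim V=1$, which forces $G=1$. It is \emph{haploid}, meaning $\Hom(\one,A)\cong\ko$, iff $V$ is irreducible. In that case $\End(V)$ is the regular representation, so that $A\cong L$ as an object. For fusion categories with positive dimensions, commutativity can therefore be removed from the criterion of \cite[Thm.\,3.4]{KR}.

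\begin{cor}
Let $\D$ be a modular fusion category over $\mathbb C$ with positive dimensions, and let $A$ be a haploid simple algebra. If $\theta_A=1$, then $\dim(A)^2\le\dim(\D)$. The algebra $A$ is modular invariant iff $\theta_A=1$ and $\dim(A)^2=\dim(\D)$.
\end{cor}

\begin{proof}
Let $\theta_A=1$. By Lemma \ref{lem:center} with $M=A$, together with \eqref{twistlocal} and Lemma \ref{lem:azu}(ii), $A$ generates a symmetric subcategory $\E\subset\D_C^\loc$ with trivial twist. Lemma \ref{lem:kappa} at $U=\one$ shows that dimensions in $\E$ are those in $\D$ divided by $\dim(C)$. They are positive and hence equal the Frobenius--Perron dimensions. As before, $\E\simeq\Rep(G)$.

In Lemma \ref{lem:azu}(iii), $V$ is now irreducible, so $\sum_g|\Tr(\tilde g)|^2=|G|$. Using (F2) we get
$$\dim(A)=\dim(C)\,(\dim V)^2\le\dim(C)\,|G|=\dim(B)\le\dim(\D)^{1/2}.$$
If equality holds, then $(B,G,V)$ is admissible, and $A$ is modular invariant. Conversely, if $A$ is modular invariant, then it is isomorphic as an object to a Lagrangian algebra with trivial twist.
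\end{proof}

\section{The case of Hopf algebra automorphisms}\label{sec:hopf}

Let $H$ be a finite-dimensional factorizable ribbon Hopf algebra with R-matrix $R$, ribbon element $v$ and Drinfeld element $u$. The element $t=uv^{-1}$ is group-like, and conjugation by $t$ is the square of the antipode. Let $\D$ be the modular category of $H$-bimodules described in \cite[Sects.\,2--4]{FSS}. Its twist is the left action of $v$ combined with the right action of $v^{-1}$, and its sovereign structure is given by the action of $t$ on both sides. The coregular bimodule $F=H^*$, with product dual to the coproduct of $H$, is a commutative Frobenius algebra with trivial twist.

For a Hopf algebra automorphism $\omega$, let $\Psi$ be the strict monoidal autoequivalence of $\D$ that twists right actions by $\omega$. Then $F_\omega=\Psi(F)$, and $Z_\omega=Z_{F_\omega}$.

\begin{thm}
The morphism $Z_\omega$ is $\Ga$-invariant iff $\omega(v)=v$ and $\omega(u)=u$.
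\end{thm}

\begin{proof}
Put $L=F^\vee$, which is isomorphic to $F$ as an algebra. The annihilator in $H$ of an ideal of $F$ is an ideal and a subcoalgebra. It is thus a Hopf submodule of $H$, and hence $0$ or $H$ \cite{LS}. So $L$ is simple, also as a module over itself. As $\FP(L)^2=(\dim H)^2=\FP(\D)$, it is Lagrangian by (F2), and modular invariant by Theorem \ref{thm:simple}. By Proposition \ref{prop:equiv} we must decide when $F_\omega^\vee=\Psi(L)$ is modular invariant.

The regular module $\Psi(L)$ is simple, so (I1) says that $\theta_{F_\omega}=1$. This twist is the transpose of multiplication by $v\,\omega(v)^{-1}$. Hence (I1) is equivalent to $\omega(v)=v$, which we now assume. Then $\Psi$ preserves twists, and therefore also monodromies.

Both $t$ and $\omega(t)$ implement the square of the antipode, so $x=t^{-1}\omega(t)$ is central and group-like. The partial trace pulls back along $\Psi$ to
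$$\tr^\gamma_X(g)=\tr_X\big((\gamma_X\ot1)\,g\big),$$
where $\gamma$ is the monoidal natural automorphism given by the right action of $x^{\pm1}$; the sign is immaterial. This is the trace of a sovereign structure, and it has $\tau=\gamma\theta$. The loop of $\Psi(L)$ is the image under $\Psi$ of the loop $f^\gamma$ of $L$ formed with $\tr^\gamma$.

If $\omega(u)=u$, then $\gamma=1$, and (I2) for $\Psi(L)$ follows from (I2) for $L$. Conversely, suppose that $f^\gamma$ satisfies (I2). By Lemma \ref{lem:char} for $\Psi(L)$ we have $f^\gamma\ne0$, so some support $I=I(U)$ of $f^\gamma$ is non-zero. Lemma \ref{lem:supp}(ii) gives $\theta_I=1$, and hence $\lambda\,c^2_{L,I}=\lambda$. Lemma \ref{lem:supp}(iii) then gives $\lambda(\gamma_L\ot1)=\lambda$. The annihilator of $I$ is a proper ideal of $L$ and thus zero. So $\gamma_L=1$. Since $H$ acts faithfully on $L$ from the right, $x=1$, that is, $\omega(u)=u$.
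\end{proof}

\begin{rem}
(i) The condition is strictly weaker than that of \cite{FSS}. Let $H$ be the algebra of functions on $(\mathbb Z/n)^2$ with $n\ge2$, and let $\zeta$ be a primitive $n$th root of unity. Put $R((a,b),(a',b'))=\zeta^{ab'}$. Then $H$ is factorizable, $u(a,b)=\zeta^{-ab}$, and $v=u$ is a ribbon element. The automorphism $\omega$ that exchanges $a$ and $b$ fixes $u$ and $v$, but takes $R$ to $R_{21}\ne R$. The algebra $F_\omega$ is then modular invariant and not commutative.\footnote{The commutativity statement in \cite[Prop.\,6.1(ii)]{FSS} requires that $\omega$ preserves $R$.} Tensoring with a non-semisimple factorizable ribbon Hopf algebra gives non-semisimple examples.

(ii) The condition on $u$ cannot be dropped. For $n=2$, the function $v'(a,b)=(-1)^{a(b+1)}$ is another ribbon element. The automorphism induced by $(a,b)\mapsto(a+b,b)$ fixes $v'$ but not $u$.
\end{rem}

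\appendix
\section{Coends over subcategories of modules}

Let $A$ be an algebra in $\D$, and let $\cS\subset\D_A$ be a full subcategory closed under finite direct sums and subquotients.

\begin{lem}\label{lem:coend}
{\rm(i)} Every bilinear functor $P\colon\cS^{\mathrm{op}}\times\cS\to\D$ that is exact in each variable has a coend. A natural monomorphism between two such functors induces a monomorphism of their coends.

\smallskip\noindent{\rm(ii)} Let $K_\cS=\int^{M\in\cS}M^\vee\ot M$, and let $\mu\colon K_\cS\ot A\to K$ be induced by the morphisms $\iota_M(1\ot\rho_M)$. If $h\colon X\to K_\cS$ satisfies $\mu\,(h\ot1_A)=0$, then $h=0$.
\end{lem}

\begin{proof}
Identify $\D_A$ with the category of finite-dimensional modules over a finite-dimensional algebra $Q$. Then $\cS$ consists of the modules over a quotient algebra $\bar Q$.

(i) By \cite[Sect.\,5]{De1} we have $P(M,N)=E(N\ot_\ko M^*)$ for an exact functor $E$ on finite-dimensional $\bar Q$-bimodules, and natural transformations extend to these functors. The coend of $N\ot_\ko M^*$ is the bimodule $\bar Q^*$. Since $E$ has a right adjoint, the coend of $P$ is $E(\bar Q^*)$. Every simple bimodule is of the form $N\ot_\ko M^*$. A natural transformation of exact functors that is a monomorphism on simple objects is a monomorphism on all objects, by induction on the length.

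(ii) The morphism $K_\cS\to K_{\D_A}$ is the image of the inclusion $\bar Q^*\subset Q^*$ under an exact functor, and hence a monomorphism. So we may assume $\cS=\D_A$. The forgetful functor $\D_A\to\D$ has the right adjoint $Y\mapsto Y\ot A^\vee$, with unit $(\rho_M\ot1)(1\ot b_A)$. For $W\in\D$, this adjunction and the universal properties of the coends give
\begin{align*}
\Hom(K\ot A^\vee,W)&\cong\mathrm{Nat}_{Y\in\D}(Y\ot A^\vee,\,Y\ot W)\\
&\cong\mathrm{Nat}_{M\in\D_A}(M,\,M\ot W)\cong\Hom(K_\cS,W),
\end{align*}
where all functors take values in $\D$. The composite is precomposition with $(\mu\ot1)(1\ot b_A)\colon K_\cS\to K\ot A^\vee$. This morphism is therefore an isomorphism, which implies the claim.
\end{proof}

\end{document}
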